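\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\cL}{\mathcal L}
\newcommand{\tP}{\tilde{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\begin{document}
\title{The Lattice KP Miura Map is Canonical\\ for Every Local Hamiltonian Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all local Hamiltonian structures of the lattice KP hierarchy. They are
the combinations of the linear, quadratic and cubic Poisson tensors, written for a
formal function $f(L)$ of the Lax operator. We prove that the Miura map carries every
local Hamiltonian structure of the lattice modified KP hierarchy, in Kupershmidt's or
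Oevel's version, to one of these, and that each of them is obtained in this way.
\end{abstract}

\section{Introduction}
Miura's transformation \cite{miura} relates the KdV and MKdV equations, and it also
relates their Poisson brackets. Since the theorem of Kupershmidt and Wilson \cite{kw},
this canonical property has been established for many hierarchies, among them the
continuous KP hierarchy \cite{bak2,shaw}.

The lattice KP (lKP) hierarchy has two classical Hamiltonian structures \cite{bak1}.
Its modification (lMKP) comes in two versions, due to Kupershmidt \cite{bak2} and to
Oevel \cite{oevel}. Kupershmidt proved that the Miura map respects the first
structures. Liu \cite{liu} proved this for the first and the second structures in both
versions. He compared the Hamiltonian matrices entry by entry, and he asked for a
proof in terms of Poisson tensors.

More structures have been constructed since. De Sole, Kac, Valeri and Wakimoto
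\cite{dkvw} showed that the lKP hierarchy is tri-Hamiltonian, by a Dirac reduction of
the cubic bracket of \cite{lp,or}. Yang \cite{yang} extended the construction of Oevel
and Suris \cite{oevel,suris} to bi-Hamiltonian structures of the modified Toda
hierarchy. These works treat particular brackets. As far as we know, it has not been
determined which local Hamiltonian structures the lKP hierarchy has, or whether the
Miura map can fail to be canonical for some structure.

We settle both questions. The local Hamiltonian structures of lKP form an explicit
family with infinitely many parameters. Each of them is the Miura image of a local
Hamiltonian structure of lMKP, and every local Hamiltonian structure of lMKP has its
image in this family. We assume neither an $r$-matrix form nor any bound on the
degree or order of the brackets. Liu's theorem is the case of two members of the
family.

Section 2 fixes the notation and states the theorem. Section 3 proves the canonical
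property for a family of tensors, in the form asked for in \cite{liu}. Section 4
decides which of these tensors are Hamiltonian, and section 5 treats arbitrary local
structures. Some consequences are collected in section 6.

\section{Background and Notations}
Let $\g$ be the algebra of operators $Z=\sum_{j\le N}z_j(n)T^j$, where $T$ is the
shift: $T^kf=f^{(k)}T^k$ with $f^{(k)}(n)=f(n+k)$. Subscripts, as in $Z_0$, $Z_{\ge1}$
or $\g_{>0}$, select powers of $T$. We put
\[
\Delta=T-1,\qquad \Delta^{-1}=\sum_{j\ge1}T^{-j},\qquad
\tr Z=\sum_nz_0(n),\qquad \langle Z,Z'\rangle=\tr(ZZ').
\]
The Lax operators of the lKP and lMKP hierarchies are
\[
L=T+\sum_{i\ge0}A_iT^{-i},\qquad \cL=qT+\sum_{i\ge0}a_iT^{-i}.
\]
Each hierarchy comes from a splitting $\g=\h\oplus\n$ into subalgebras, with
projections $\pi_+$ and $\pi_-$. The adjoint $\Pi$ of $\pi_-$ is a projection onto
$\h^\perp$, and $[\h,\h^\perp]\subset\h^\perp$. For lKP,
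\[
\h=\g_{\ge0},\qquad \n=\g_{<0},\qquad \Pi Z=Z_{>0}.
\]
For lMKP, $\h=\g_{\ge0}(T-\alpha)$ and $\n=\g_{\le0}$, so that
\[
\pi_+Z=Z_{\ge1}-\alpha(Z\Delta^{-1})_0,\qquad
\Pi Z=Z_{\ge0}+\alpha\Delta^{-1}Z_0 .
\]
Here $\alpha=0$ is Kupershmidt's case and $\alpha=1$ is Oevel's; the sign of $\alpha$
is that of the $r$-matrix in \cite{liu}. The flows are $L_{t_n}=[\pi_+L^n,L]$ and
$\cL_{t_n}=[\pi_+\cL^n,\cL]$ for $n\ge1$.

The Miura map $M$ takes $\cL$ to the gauge transform $L=\psi\cL\psi^{-1}$ whose
leading coefficient is $1$:
\begin{equation}\label{miura}
M:\qquad A_0=a_0,\qquad A_i=q^{(-1)}\cdots q^{(-i)}a_i\quad(i>0).
\end{equation}
It intertwines the flows \cite{bak2,liu}. We write $J$ for its Jacobian.

A \emph{local function} is a polynomial, with constant complex coefficients, in the
shifts of the $A_i$ (for lKP) or of $q^{\pm1}$ and the $a_i$ (for lMKP). A \emph{local
tensor} is a skew-adjoint matrix whose entries are finite difference operators with
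local coefficients. It acts on covectors, which are finite sums $X=\sum T^ix_i$ with
$i\ge0$ for lKP and $i\ge-1$ for lMKP. A local tensor is \emph{invariant} if its Lie
derivative along every flow is zero. A \emph{local Hamiltonian structure} is an
invariant local tensor that satisfies the Jacobi identity. This includes every local
Poisson tensor for which the flows are Hamiltonian.

By a \emph{kernel} we mean a formal sum $\phi(x,y)=\sum_{d\le D}\phi_d(x,y)$, where
$\phi_d$ is a symmetric Laurent polynomial, homogeneous of degree $d$. Kernels act on
$\g$ through the Lax operator: the monomial $x^iy^j$ sends $Z$ to $\cL^iZ\cL^j$, or to
$L^iZL^j$. This action is self-adjoint and commutes with $\ad_\cL$. For
$\deg\phi\le2$ and $\kappa\in\mathbb C$ we define
\begin{align}
\tP_{\phi,\kappa}X&=[\pi_+(\phi X),\cL]+\phi\big(\Pi[\cL,X]\big)+\kappa\,QX,
\label{tP}\\
QX&=\big[\alpha\Delta^{-1}u-\alpha([\cL,X]\Delta^{-1})_0-\rho(u),\ \cL\big],
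\qquad u=[\cL,X]_0 . \nonumber
\end{align}
Here $\rho=(T+1)/(T-1)$ acts on functions. Since $u=\sum_i(1-T^i)(a_ix_i)$, with
$a_{-1}=q$, the expression $\rho(u)$ is local. The first two terms of (\ref{tP}) add up
to $-[\pi_-(\phi X),\cL]-\phi\big((1-\Pi)[\cL,X]\big)$, which has order at most $1$.
Thus (\ref{tP}) is a tangent vector, and its coefficients are local. Skew-symmetry will
be seen in (\ref{form}) below.

The tensors $\tP_1=\tP_{1,0}$ and $\tP_2=\tP_{(x+y)/2,\,1/2}$ are those of
\cite{liu}. For the first this is immediate, and for the second, collecting terms gives
\begin{align*}
\tP_2X={}&(\cL X)_{\ge1}\cL-\cL(X\cL)_{\ge1}+\tfrac12(u\cL+\cL u)\\
&+\alpha\Delta^{-1}u\cL+\alpha[\cL,(\cL X\Delta^{-1})_0]-\tfrac12[\rho(u),\cL].
\end{align*}
The tensor $\tP_3=\tP_{xy,0}$ is the cubic tensor of \cite{lp,or} for the $r$-matrix
$\pi_+-\pi_-$.

\begin{theorem}
Let $\alpha=0$ or $\alpha=1$.
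\begin{enumerate}
\item[(a)] For every kernel of degree at most $2$, the tensor
$P_\phi=J\tP_{\phi,\kappa}J^\dagger$ is a local tensor in the fields $A_i$. It does not
depend on $\alpha$ or $\kappa$.
\item[(b)] The local Hamiltonian structures of the lKP hierarchy are exactly the tensors
$P_\phi$ with
\begin{equation}\label{list}
\phi=\frac{x-y}{f(x)-f(y)}
\Big(\lambda_1+\lambda_2\frac{f(x)+f(y)}2+\lambda_3f(x)f(y)\Big),
\end{equation}
where $f=x+f_0+f_1x^{-1}+\cdots$ and the $\lambda_i$, $f_i$ are arbitrary constants.
\item[(c)] For such $\phi$, the tensor $\tP_{\phi,\kappa}$ is a local Hamiltonian
structure of the lMKP hierarchy if and only if
\begin{equation}\label{cone}
\alpha\big(\kappa^2+\lambda_1\lambda_3-\tfrac14\lambda_2^2\big)=0 .
\end{equation}
Hence every local Hamiltonian structure of lKP is the Miura image of one of lMKP.
\item[(d)] If $\tP$ is any local Hamiltonian structure of the lMKP hierarchy, then
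$J\tP J^\dagger=P_\phi$ for some $\phi$ of the form (\ref{list}).
\end{enumerate}
\end{theorem}

\section{Canonical Property for the Tensors $\tP_{\phi,\kappa}$}
Here we prove part (a). Let $X=\sum_{i\ge0}T^ix_i$ be an lKP covector and put
$\tilde X=J^\dagger X$. The map $M$ is constant on gauge orbits. Therefore
$[\cL,\tilde X]_0=0$, and a gauge transformation of $\cL$ conjugates $\tilde X$ by the
same function. At $q=1$, formula (\ref{miura}) shows that $\tilde X$ equals
\[
X^\sharp=X+T^{-1}\chi,\qquad \chi=\sum_{i\ge1}\sum_{s=1}^i(A_ix_i)^{(s)} .
\]
Pair (\ref{tP}) with a second covector $\tilde Y$ of this kind, using
$\langle[Z,\cL],\tilde Y\rangle=\langle Z,[\cL,\tilde Y]\rangle$. Every term that
contains $\alpha$ or $\kappa$ has a factor $[\cL,\tilde X]_0$ or $[\cL,\tilde Y]_0$ and
drops out. What remains is
\[
\langle\tP_{\phi,\kappa}\tilde X,\tilde Y\rangle
=\langle\phi\tilde X,[\cL,\tilde Y]_{<0}\rangle
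+\langle[\cL,\tilde X]_{>0},\phi\tilde Y\rangle .
\]
Conjugation by a function preserves the trace and both projections. We may therefore
evaluate the right side at $L=M(\cL)$, and we obtain
\begin{equation}\label{P}
\langle P_\phi X,Y\rangle=\langle Z,Y^\sharp\rangle,\qquad
Z=[(\phi X^\sharp)_{\ge0},L]+\phi\big([L,X^\sharp]_{>0}\big).
\end{equation}
This is local in the $A_i$, which proves (a).

Write $P_1,P_2,P_3$ for the tensors with $\phi=1$, $(x+y)/2$ and $xy$. In the first two
cases $Z$ has order at most $0$, so $P_\phi X=Z$ and
\[
P_1X=[X,L]_{\le0},\qquad P_2X=(LX^\sharp)_{\ge0}L-L(X^\sharp L)_{\ge0}.
\]
Since $(LX^\sharp)_0=(X^\sharp L)_0=\frac12(LX+XL)_0+\frac12\rho([X,L]_0)$, these are the
two classical structures, and we have recovered the theorem of \cite{liu}.

For $H_m=\frac1m\tr\cL^m$, formula (\ref{tP}) gives
\[
\tP_{\phi,\kappa}\nabla H_m=\big[\pi_+\big(\phi(\cL,\cL)\cL^{m-1}\big),\cL\big],
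\]
which is a finite combination of the flows. The same holds for $m=0$ with
$H_0=\sum_n\log q$.

\section{Hamiltonian Property of the Tensors}
We now find out which of these tensors are Hamiltonian structures. From here on $L$
denotes either Lax operator, $B_n=\pi_+L^n$, and $\kappa=0$ in the lKP case.

\subsection*{Symbolic representation}
We use a form of the symbolic representation of difference polynomials (see
\cite{mnw}). Let $I$ be a finite set with at least two elements. Let $K$ be the field
of rational functions in \emph{multipliers} $\xi_i$, $i\in I$, subject only to
$\prod_I\xi_i=1$. Further indeterminates are adjoined to $K$ when needed. We replace
functions of $n$ by elements of
\[
R=K[e_i:i\in I]/(e_i^2),\qquad e_i^{(1)}=\xi_ie_i ,
\]
and we replace $\sum_n$ by the coefficient of $e_I=\prod_Ie_i$. The monomial
$\prod e_i^{(k_i)}$ then has the value $\prod\xi_i^{k_i}$, which determines the $k_i$
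up to a common shift. Expand in the fields about $L=T$ and polarize. It follows that a
local identity, multilinear in two or more covectors, is true if and only if it holds
for every $I$ whenever the coefficients of $L-T$ and of the covectors lie in the ideal
$\mathfrak m=(e_i)$.

In such an identity the $e_I$-component of a single argument has no effect, so we take
coefficients in $\mathfrak m/(e_I)$. On this space $T-1$ is invertible. Since $L-T$ has
nilpotent coefficients, $\ad_L$ is invertible too, and its inverse lowers the order by
one. For the same reason $L=STS^{-1}$ with a unique $S=1+\sigma$, where $\sigma\in\n$
has coefficients in $\mathfrak m/(e_I)$.

Every tangent vector is thus $[\theta,L]$ for a unique $\theta\in\n$; we write
$\partial_\theta$ for the derivative along it. Dually, $X\mapsto U=\Pi[L,X]$ identifies
covectors with $\h^\perp$, and $\langle X,[\theta,L]\rangle=\langle U,\theta\rangle$. A
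local tensor $P$ is determined by its \emph{form}
\[
\beta(U,V)=\langle PX,Y\rangle,\qquad U=\Pi[L,X],\quad V=\Pi[L,Y].
\]
We have $\partial_\theta B_n=\pi_+[\theta,B_n]$. The linearized flow is therefore
$\theta_{t_n}=\pi_-[B_n,\theta]$, and covectors evolve by $U_{t_n}=[B_n,U]$. So $P$ is
invariant if and only if
\begin{equation}\label{inv}
(\partial_{t_n}\beta)(U,V)+\beta([B_n,U],V)+\beta(U,[B_n,V])=0\qquad(n\ge1).
\end{equation}

For a kernel $\phi$ of any degree, put
\[
r(x,y)=\frac{\phi(x,y)}{x-y},\qquad rU=\phi(\ad_L^{-1}U),\qquad
\beta_r(U,V)=\langle U,rV\rangle .
\]
The operator $r$ is skew-adjoint, and its derivative along any $[B,L]$ is $[\ad_B,r]$.
Hence $\beta_r$ satisfies (\ref{inv}), and
\begin{equation}\label{der}
(\partial_\theta\beta_r)(U,V)=-\langle\theta,[rU,V]+[U,rV]\rangle .
\end{equation}

We shall often use the operators $\sigma=e_1s(T;w)$, where $w$ is an indeterminate and
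\[
s(T;w)=\frac{w}{T-w}\quad\text{(lKP)},\qquad
s(T;w)=\frac{w}{T-w}+\frac{w}{w-\alpha}\quad\text{(lMKP)}.
\]
Rational functions of $T$ are expanded in powers of $T^{-1}$. Let $\eta$ be the
multiplier of $e_1$ and put $z=\eta w$. Then
\begin{equation}\label{mode}
\pi_-[T^n,\sigma]=(z^n-w^n)\sigma,\qquad
\tr\big(\sigma\,(e_I/e_1)T^m\big)=z^m\quad(m\ge1).
\end{equation}
The first formula holds because $(T^n-w^n)s(T;w)\in\h$.

\subsection*{The forms of the tensors}
Let $\deg\phi\le2$, and for lMKP put $\bar U=[L,X]$, $\bar V=[L,Y]$. Then
\[
\langle\tP_{\phi,0}X,Y\rangle
=\langle r\bar U,\bar V-V\rangle+\langle U,r\bar V\rangle
=\langle r(\bar U-U),\bar V-V\rangle+\langle U,rV\rangle .
\]
The operators $\bar U-U$ and $\bar V-V$ have negative order, and $r$ raises the order
by at most one. So only the last term survives.

Next we write the form of $Q$ as $b(U,V)=\langle\vartheta U,V\rangle$. For $\alpha=0$ we
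take $\vartheta U=-\rho(U_0)$. For $\alpha=1$ we use conjugation by $\Delta$, as is
done in \cite{yang}. Solve $p^{(1)}-p=U_0$ and decompose $U=U'+U''$, where
\begin{align*}
U'&=U_{\ge1}+p^{(1)}T\ \in\ \mathfrak k':=\g_{>0},\\
U''&=(1+\Delta^{-1})U_0-p^{(1)}T=-\Delta^{-1}Tp^{(1)}\Delta
\ \in\ \mathfrak k'':=\Delta^{-1}\g_{>0}\Delta .
\end{align*}
Then $\pi_-(U''-U')=\Delta^{-1}U_0-(U\Delta^{-1})_0-\rho(U_0)$, so we may take
$\vartheta U=U''-U'$. The trace vanishes on the associative algebras $\mathfrak k'$ and
$\mathfrak k''$. Hence $b(U,V)=\langle U'',V'\rangle-\langle U',V''\rangle$, and this
value is the same for every decomposition along $\mathfrak k'+\mathfrak k''$. Both
algebras are stable under $\ad\h$. Thus $b$ is skew and
\begin{equation}\label{binv}
b([h,U],V)+b(U,[h,V])=0\qquad(h\in\h).
\end{equation}
For $\alpha=0$ the same is true, because $\rho$ is skew and $[h,U]_0=0$.

Consequently the form of $\tP_{\phi,\kappa}$ is
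\begin{equation}\label{form}
\beta=\beta_r+\kappa b .
\end{equation}
Restricting to $q=1$ and $U,V\in\g_{>0}$, we see that the form of $P_\phi$ is
$\beta_r$. Since $b$ does not depend on $L$, (\ref{binv}) shows that all these tensors
are invariant.

\subsection*{The Jacobi identity}
Put
\[
c(x,y,z)=r(x,y)r(y,z)+r(y,z)r(z,x)+r(z,x)r(x,y).
\]
The numerator of $c$ over $(x-y)(y-z)(z-x)$ is antisymmetric. So the homogeneous
components of $c$ are symmetric Laurent polynomials.

\begin{proposition}\label{jac}
Suppose that a local tensor has the form (\ref{form}), with $\phi$ of any degree. It
satisfies the Jacobi identity if and only if $c$ is a constant and, in Oevel's case,
$c+\kappa^2=0$.
\end{proposition}

\begin{proof}
The calculation follows the usual one for $r$-matrix brackets \cite{sts}. The tensor
sends $X$ to $[\theta_U,L]$, where $\theta_U=\pi_-(\kappa\vartheta U-rU)$. Take
constant covectors $X,Y,Z$, with images $U,V,W$ in $\h^\perp$. The Jacobi identity
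says that $\mathcal J=\cyc\partial_{\theta_U}\big(\beta(V,W)\big)$ vanishes. The terms
in which $W$ is differentiated add up to
\[
\langle\theta_V,[[\theta_U,L],Z]\rangle-\langle\theta_U,[[\theta_V,L],Z]\rangle
=-\langle[\theta_U,\theta_V],W\rangle .
\]
Together with (\ref{der}), this gives
\[
\mathcal J=\cyc\big\langle[rU,rV]-[rU+\theta_U,\,rV+\theta_V],\ W\big\rangle .
\]
Now $rU+\theta_U=h_U+\kappa\vartheta U$ with $h_U\in\h$. The bracket $[h_U,h_V]$ is
orthogonal to $W$, and the mixed terms cancel by (\ref{binv}).

For $\alpha=0$ we have $[\vartheta U,\vartheta V]=0$. For $\alpha=1$, expand
$\cyc\langle[\vartheta U,\vartheta V],W\rangle$ along $\mathfrak k'$ and
$\mathfrak k''$. Terms with all three arguments in the same algebra vanish. Every other
term has weight $1-1-1=-1$, so the sum is $-\tr([U,V]W)$. Therefore
\begin{equation}\label{J}
\mathcal J=c[U,V,W]-c[V,U,W]+\alpha\kappa^2\tr([U,V]W),
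\end{equation}
where a monomial $x^iy^jz^k$ of $c$ contributes $\tr(L^iUL^jVL^kW)$ to $c[U,V,W]$.

Suppose that $\mathcal J=0$. Take $\sigma=e_1s(T;w)$ and $U=eT^i$, $V=e'T^j$,
$W=e''T^l$, with multipliers $\xi,\xi',\xi''$ and $i,j,l$ large and positive. The last
term of (\ref{J}) is then zero. We have $L^k=T^k+[\sigma,T^k]$. By (\ref{mode}), the
component $c_m$ of degree $m$ contributes six terms, one for each ordering of $U,V,W$.
The first is
\[
\big(c_m(w,x,y)-c_m(z,x,y)\big)x^iy^jz^l,\qquad y=\xi''z,\quad x=\xi'\xi''z .
\]
Different $m$ give different powers of $w$, and the six exponential functions of
$(i,j,l)$ are distinct. So each term vanishes. As $x,y,z,w$ are independent, $c_m$
does not depend on its first argument. By symmetry, $c$ is constant.

For constant $c$ we get $\mathcal J=(c+\alpha\kappa^2)\tr([U,V]W)$. This trace vanishes
on $\g_{\ge0}$, which settles lKP and Kupershmidt's case. In Oevel's case it equals
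$\xi'-\xi\ne0$ for $U=eT$, $V=e'T$, $W=(1+\Delta^{-1})e''$.
\end{proof}

The equation $c=\text{const}$ also occurs in the theory of double brackets. Its
polynomial solutions correspond to those classified by Powell \cite{powell} and Fairon
\cite{fairon}, and related equations with functional parameters are solved in
\cite{ors}. We need the following version.

\begin{lemma}\label{sol}
The series $c$ is constant if and only if $\phi$ has the form (\ref{list}). In that
case $\deg\phi\le2$ and $c=\lambda_1\lambda_3-\frac14\lambda_2^2$.
\end{lemma}

\begin{proof}
Formula (\ref{list}) defines a kernel of degree at most $2$, because
$(f(x)-f(y))/(x-y)$ is a kernel with leading term $1$. For $f=x$, the numerator of $c$
is antisymmetric and at most quadratic in each variable. So $c$ is constant, and
$z\to\infty$ gives its value. The general case follows by substitution.

Conversely, let $r\ne0$ and $c=-\mu^2$. We work with series of homogeneous rational
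functions whose degrees are bounded above. An antisymmetric rational solution of
\begin{equation}\label{add}
\ell(x,y)+\ell(y,z)+\ell(z,x)=0
\end{equation}
has the form $F(x)-F(y)$. If it is homogeneous of degree $m$, it is therefore a multiple
of $x^m-y^m$. Recall also that the components of $r$ have poles only on $xy(x-y)=0$.

If $\mu=0$, then $1/r$ satisfies (\ref{add}). So $1/r=F(x)-F(y)$, where
$F=\gamma x^N+\cdots$ with $\gamma N\ne0$. The poles of the leading term of $r$ force
$N=\pm1$. Writing $F=\gamma f^{\pm1}$, we get (\ref{list}).

If $\mu\ne0$, then $E=(r+\mu)/(r-\mu)$ has degree zero and satisfies
$E(x,y)E(y,x)=E(x,y)E(y,z)E(z,x)=1$. Its leading term is a homogeneous rational solution
of these equations, hence equals $(x/y)^N$. The logarithm of $(y/x)^NE$ satisfies
(\ref{add}). Thus
\[
r=\mu\,\frac{F(x)+F(y)}{F(x)-F(y)},\qquad F=x^N\big(1+O(x^{-1})\big).
\]
If $N\ne0$, the poles force $N=\pm1$, and we put $F=f^{\pm1}$. If $N=0$, then
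$F=1+\gamma x^{-k}+\cdots$ with $\gamma\ne0$. The poles force $k=1$, and we put
$F=1+\gamma/f$. Both cases give (\ref{list}).
\end{proof}

Proposition \ref{jac} and Lemma \ref{sol} prove that all the tensors listed in (b) are
local Hamiltonian structures. They also prove the criterion (\ref{cone}).

\section{Canonical Property for Arbitrary Local Hamiltonian Structures}
It remains to treat structures that are not given by a formula. The main step does not
use the Jacobi identity.

\begin{proposition}\label{all}
Let $\beta$ be the form of an invariant local tensor of the lKP or the lMKP hierarchy.
Then there is a kernel $\phi$ such that $\beta(U,V)=\beta_r(U,V)$ for all
$U,V\in\g_{>0}$.
\end{proposition}

We expand $\beta=\sum_d\beta^{(d)}$, with $\beta^{(d)}$ of degree $d$ in $\sigma$. First
we study the resonances of the linearized flows, in the spirit of Zakharov and Schulman
\cite{zs}, and find that $\beta^{(0)}$ and $\beta^{(1)}$ determine $\beta$. Then we
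evaluate $\beta$ on a two-soliton solution to find which $\beta^{(1)}$ can occur. Forms
are restricted to $\g_{>0}$ unless we say otherwise. This space is stable under
$\ad B_n$, so (\ref{inv}) still applies.

\subsection*{The term of lowest degree}
Take generators $e,e',e_1,\dots,e_d$ with multipliers $\xi,\xi',\eta_1,\dots,\eta_d$,
and indeterminates $w_1,\dots,w_d$. Put $z_j=\eta_jw_j$, $s_j(T)=s(T;w_j)$ and
\begin{equation}\label{test}
U=e\,u(T),\qquad V=e'v(T),\qquad \sigma=\sum_je_js_j(T),
\end{equation}
where $u,v$ are polynomials without constant term. The values on (\ref{test}) determine
$\beta^{(d)}$. Indeed, only finitely many coefficients of $\sigma$ enter for given
$U,V$, and the coefficients of $s$ are linearly independent functions of $w$. Values
on products of generators are obtained by replacing each multiplier with the
corresponding product.

\begin{lemma}\label{low}
Let $\beta$ be a linear combination of forms of invariant local tensors and of forms
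$\beta_r$. Suppose that $\beta^{(d')}=0$ for $d'<d$.
\begin{enumerate}
\item[(i)] If $d=0$, then $\beta^{(0)}(eT^i,e'T^j)=\xi^j\gamma_{i+j}(\xi)$ for some
rational functions $\gamma_m$.
\item[(ii)] If $d=1$, there is a rational function $\Phi(x;z,w)$ such that, with
$z=z_1$ and $w=w_1$,
\begin{equation}\label{Phi}
\beta^{(1)}(U,V)=\Phi(\xi'z;z,w)\,u(\xi'z)v(z)-\Phi(\xi z;z,w)\,u(z)v(\xi z).
\end{equation}
\item[(iii)] If $d\ge2$, then $\beta^{(d)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\beta^{(d)}(U,V)$ as a linear functional of $u(x)v(y)\in xyK[x,y]$. By
(\ref{mode}), the part of degree $d$ of (\ref{inv}) says that this functional vanishes
on $p_n\,xyK[x,y]$ for all $n\ge1$, where
\begin{equation}\label{pn}
p_n=(\xi x)^n-x^n+(\xi'y)^n-y^n+\sum_{j=1}^d(z_j^n-w_j^n).
\end{equation}
For $d=0$ we have $\xi\xi'=1$, and $p_1$ is a nonzero multiple of $y-\xi x$. This gives
(i).

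For $d=1$, all the $p_n$ vanish at the two points $(\xi'z,z)$ and $(z,\xi z)$. On the line
$p_1=0$, with parameter $(\xi-1)x$, the polynomial $p_2$ is quadratic with leading
coefficient $2(\xi\xi'-1)/\big((\xi-1)(\xi'-1)\big)\ne0$. So the functional is a
combination of the evaluations at these two points. Skew-symmetry relates the two
coefficients as in (\ref{Phi}).

For $d\ge2$, suppose that the $p_n$ have a common zero over the algebraic closure of $K$.
Then the lists $(\xi x,\xi'y,z_1,\dots,z_d)$ and $(x,y,w_1,\dots,w_d)$ agree up to a
permutation. Along the cycle of this permutation through $w_1\ne0$, the product of the
multipliers is $1$. So the cycle contains every index, and $w_2/w_1$ is a product of
multipliers. This is false. By the Nullstellensatz, the $p_n$ generate the unit ideal,
which gives (iii).
\end{proof}

Let $\beta$ now be as in Proposition \ref{all}. At $L=T$, the covector $eT^{i-1}$, or
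its pull-back by $M$, has image $(\xi-1)eT^i$. Locality therefore makes
$(\xi-1)^2\gamma_m$ a Laurent polynomial. For $m\ge2$ put
$r_{-m}(x,y)=-y^{-m}\gamma_m(x/y)$. Skew-symmetry of $\beta^{(0)}$ says that $r_{-m}$ is
antisymmetric. The antisymmetric Laurent polynomial $(x-y)^2r_{-m}$ is divisible by
$x-y$, so $\phi=(x-y)\sum_{m\ge2}r_{-m}$ is a kernel. For this kernel
\begin{equation}\label{zero}
\beta_r^{(0)}(eT^i,e'T^j)=-\xi^j\,r_{-i-j}(\xi,1),
\end{equation}
which agrees with (i). After subtracting the invariant local tensor $P_\phi$ or
$\tP_{\phi,0}$, we may assume that $\beta^{(0)}=0$. Then (\ref{Phi}) holds.

Locality also shows that $(\xi-1)(\xi'-1)(w-1)\beta^{(1)}(eT^i,e'T^j)$ is a Laurent
polynomial; the factor $w-1$ is needed only in Oevel's case. Choose $u(T)=T$ and
$v(T)=T(T-\xi z)$ in (\ref{Phi}), and use the variable $x=\xi'z$, for which $\xi=w/x$.
We find that
\begin{equation}\label{den}
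(x-z)(x-w)^2(w-1)\,\Phi(x;z,w)\quad\text{is a Laurent polynomial.}
\end{equation}

\subsection*{The two-soliton conditions}
\begin{lemma}\label{two}
The function $\Phi$ satisfies
\begin{gather}
\Phi(x;z_2,w_1)=\Phi(x;z_2,z_1)+\Phi(x;z_1,w_1),\label{c1}\\
\Phi(w_2;z_1,w_1)-\Phi(z_2;z_1,w_1)+\Phi(w_1;z_2,w_2)-\Phi(z_1;z_2,w_2)=0.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Use the generators $e,e',e_1,e_2$, and let $L=STS^{-1}$ with
\begin{equation}\label{S}
S=1+e_1s_1(T)+e_2s_2(T)+e_1e_2\big(s_2(z_1)s_1(T)+s_1(z_2)s_2(T)\big).
\end{equation}
Let $D_n$ be the $K$-linear derivation of $R$ with $D_ne_j=(z_j^n-w_j^n)e_j$ and
$D_ne=D_ne'=0$. We first check, by the standard argument for solitons \cite{date}, that
\begin{equation}\label{sato}
D_nS=B_nS-S\,\pi_+(T^n).
\end{equation}
Consider the operators $Z(T)$, with coefficients written on the left, that are rational
in $T$, have no finite poles except simple ones at $w_1,w_2$, and satisfy
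$\operatorname{res}_{w_j}Z=w_je_jZ(z_j)$. This class contains $S$. It is stable under
left multiplication by $\g_{\ge0}$ and under $Z\mapsto D_nZ+ZT^n$. So it contains
\[
E=D_nS+S\pi_+(T^n)-B_nS=D_nS+(\pi_-L^n-\pi_-T^n)S\ \in\ \n .
\]
For lMKP we also have $E(\alpha)=0$, because $S(\alpha)=1$. Hence $E=E_1s_1+E_2s_2$ with
$E_j=e_jE(z_j)$. Since the $e_j$ are nilpotent, $E=0$. This proves (\ref{sato}).

It follows that $L_{t_n}=D_nL$. For $U,V$ as in (\ref{test}), equation (\ref{inv})
becomes
\begin{equation}\label{inv2}
\Omega_n\beta(U,V)+\beta([B_n,U],V)+\beta(U,[B_n,V])=0,\qquad
\Omega_n=\sum_{j=1}^2(z_j^n-w_j^n).
\end{equation}

We now construct an explicit solution of (\ref{inv2}). Put $\hat U=S^{-1}US$ and
$\Phi_j(T)=\Phi(T;z_j,w_j)$. Let $\tau_j(Z)$ be the value at $T=z_j$ of the coefficient
of $e_I/e_j$ in $Z$. For $U,V\in\g_{>0}$ divisible by $e$ and $e'$ respectively, define
\[
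\hat\beta(U,V)=\sum_{j=1}^2\tau_j\big(\hat U\Phi_j\hat V-\hat V\Phi_j\hat U\big).
\]
No pole is met in $\tau_j$. The function $\Phi_j$ is evaluated at $z_j$ times a product of
multipliers containing exactly one of $\xi,\xi'$, which is allowed by (\ref{den}). The
function $s_k$, $k\ne j$, is evaluated at a point independent of $w_k$.

From the definition of $\tau_j$,
\[
\tau_j([T^n,Z])=(w_j^n-z_j^n)\tau_j(Z),\qquad
\tau_j(D_nZ)=(\Omega_n-z_j^n+w_j^n)\tau_j(Z).
\]
By (\ref{sato}), $S^{-1}[B_n,U]S=[T^n,\hat U]-D_n\hat U$ when $D_nU=0$. So $\hat\beta$
satisfies (\ref{inv2}).

If $U$ or $V$ is also divisible by $e_1$ or $e_2$, then $\hat\beta(U,V)=\beta(U,V)$, by
(\ref{Phi}) and $\beta^{(0)}=0$. Now $[B_n,U]\equiv[T^n,U]$ modulo $e_1,e_2$. Hence
$\beta-\hat\beta$, as a functional of $u(x)v(y)$, vanishes on the multiples of the
polynomials (\ref{pn}) with $d=2$. These generate the unit ideal, so $\beta=\hat\beta$.

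It remains to compare the poles of the two sides in $w_1,w_2$. Modulo $e_1$ we have
$S=1+e_2s_2$, and this gives
\begin{align}
\tau_1(\hat U\Phi_1\hat V)={}&s_2(z_1)\,\Phi_1(\xi'\eta_2z_1)\,u(\xi'\eta_2z_1)\,v(\eta_2z_1)
\nonumber\\
&-s_2(w_1/\eta_2)\,\Phi_1(\xi'z_1)\,u(\xi'z_1)\,v(z_1)\label{tau}\\
&+s_2(\xi'z_1)\big(\Phi_1(\xi'z_1)-\Phi_1(\xi'\eta_2z_1)\big)u(\xi'\eta_2z_1)\,v(z_1).
\nonumber
\end{align}
The other three terms of $\hat\beta$ follow by the exchanges $1\leftrightarrow2$ and
$(u,\xi)\leftrightarrow(v,\xi')$. On the other side, $\beta^{(2)}$ can have poles only at
$w_j=1$. All remaining poles of $\beta$ come from $\beta^{(1)}$ evaluated on the last
term of (\ref{S}). That contribution is $s_2(z_1)$ times (\ref{Phi}) with
$(z,w)=(\eta_2z_1,w_1)$, plus the same expression with $1\leftrightarrow2$.

Consider the line $w_2=z_1$. There $s_2(z_1)$ and $s_1(w_2/\eta_1)$ have opposite
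residues, and $\eta_2z_1=z_2$. The residue of each side is a combination of the
independent functionals $u(\xi'z_2)v(z_2)$ and $u(z_2)v(\xi z_2)$. Equating the
coefficients of the first gives (\ref{c1}) with $x=\xi'z_2$.

Consider next the line $w_2=\xi'z_1$, which is also the line $w_1=\xi z_2$. There $\beta$
is regular. In $\hat\beta$, the only singular terms are the last term of (\ref{tau}) and
its image under both exchanges. On the line both are multiples of $u(z_2)v(z_1)$, and
$s_2(\xi'z_1)$ and $s_1(\xi z_2)$ have opposite residues. The vanishing of the total
residue is (\ref{c2}).

On each line, the four variables in the resulting equation are algebraically
independent. So both equations are identities.
\end{proof}

\subsection*{End of the proof}
By (\ref{c1}), there is a rational function $r$ with
\begin{equation}\label{cob}
\Phi(x;z,w)=r(x,w)-r(x,z).
\end{equation}
By (\ref{c2}), the mixed second difference of $r(x,y)+r(y,x)$ is zero, so this function
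equals $k(x)+k(y)$ for some $k$. Replacing $r$ by $r-k(x)$ keeps (\ref{cob}) and makes
$r$ antisymmetric. By (\ref{den}), the only finite poles of $r(x,y)$ as a function of
$y$ are at $y=0$ and, at most simply, at $y=x$. By antisymmetry the same holds in $x$.
Hence $(x-y)r$ is a symmetric Laurent polynomial.

We claim that the components $r_k$ of degree $k\le-2$ vanish. Let $\Phi_k$ be the
corresponding part of $\Phi$. It gives the term in $w^{i+j+k}$ of
$\beta^{(1)}(eT^i,e'T^j)$. If this term vanishes for two pairs $(i,j)$ and $(i+1,j)$,
then $\Phi_k=0$ by (\ref{Phi}), and $r_k=0$ by antisymmetry.

For lKP and in Oevel's case, all coefficients of $s$ vanish at $w=0$, so only positive
powers of $w$ occur. The pairs $(1,1)$ and $(2,1)$ then settle $k\le-3$. For $k=-2$, the
pair $(1,1)$ says that $x\Phi_{-2}(x;z,w)$ is unchanged by $x\mapsto zw/x$. Homogeneity
and antisymmetry give $r_{-2}(zw/x,z)=-(x/z)^2r_{-2}(x,w)$, and likewise with $z$ and $w$
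exchanged. The condition thus reduces to $w\,r_{-2}(x,w)=-z\,r_{-2}(x,z)$. Setting $z=w$
gives $r_{-2}=0$.

In Kupershmidt's case we use $\beta$ on the whole of $\h^\perp=\g_{\ge0}$. Lemma
\ref{low} holds there with the same proof. Give the value of $\beta^{(d)}$ on
$eT^i$, $e'T^j$, $e_1T^{-l_1},\dots,e_dT^{-l_d}$ the weight $l_1+\dots+l_d-i-j$. The
projections $\pi_\pm$ now respect the powers of $T$, so the part of $\beta$ of weight $k$
satisfies (\ref{inv}) by itself. For $k\le-2$ its term of degree zero vanishes on
$\g_{\ge0}$, by (i) and $\gamma_{-k}=0$. Hence (\ref{Phi}), with $\Phi_k$, holds for this
part for all $i,j\ge0$. No negative powers of $w$ occur, so the pairs $(0,0)$ and $(1,0)$
give $r_k=0$. This proves the claim.

So $r$ has only components of degree at least $-1$, and $\beta_r^{(0)}=0$ on $\g_{>0}$ by
(\ref{zero}). At $L=T$ we have $rU=e\,r(\xi T,T)u(T)$, and $[rU,V]+[U,rV]$ lies in
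$\g_{>0}$. Formulas (\ref{der}) and (\ref{mode}) then show that $\beta_r^{(1)}$ is given
by (\ref{Phi}) with the function (\ref{cob}). Thus $\beta-\beta_r$ has no terms of degree
$0$ or $1$, and it vanishes by Lemma \ref{low}(iii). Adding back the kernel subtracted
earlier proves Proposition \ref{all}.

We can now finish the proof of the theorem. A local Hamiltonian structure of lKP has the
form $\beta_r$, by Proposition \ref{all}. By Proposition \ref{jac} and Lemma \ref{sol},
its kernel is (\ref{list}). So it equals $P_\phi$. This completes (b), and with it (c).

Let $\tP$ be a local Hamiltonian structure of lMKP. The covectors $J^\dagger X$ have
images in $\g_{>0}$, where the form of $\tP$ is some $\beta_r$. This form is unchanged
when $\cL$, $U$ and $V$ are conjugated by the same function. So $J\tP J^\dagger$ takes the
same value at $\cL$ as at $M(\cL)$. It is therefore a local tensor in the $A_i$, with form
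$\beta_r$, and in particular it is invariant. It satisfies the Jacobi identity because
$\tP$ does and $M$ is onto. Now (b) gives (d).

\section{Conclusions and Discussions}
The Miura map sends the set of local Hamiltonian structures of the lMKP hierarchy onto
that of the lKP hierarchy, and the latter set is given by (\ref{list}). The series $f$ has
a simple meaning. The map $L\mapsto f(L)$ is an invertible polynomial change of the fields,
and it does not alter $\theta$ or $U$. So (\ref{list}) describes the tensor
$\lambda_1P_1+\lambda_2P_2+\lambda_3P_3$ written for $f(L)$.

The triple $P_1,P_2,P_3$ cannot be enlarged: a local Hamiltonian structure of lKP that is
compatible with $P_1$ and $P_2$ lies in their span together with $P_3$. Indeed, polarizing
$c$ shows that compatibility requires both $\cyc(x-y)\phi(x,y)$ and
$\cyc z(x-y)\phi(x,y)$ to be constant multiples of $(x-y)(y-z)(z-x)$. As for (\ref{add}),
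it follows that $(x-y)\phi_d$ is a multiple of $x^{d+1}-y^{d+1}$ when $d\ne2$, and a
multiple of $xy(x^{d-1}-y^{d-1})$ when $d\ne1$. Only $1$, $x+y$ and $xy$ remain.

Condition (\ref{cone}) reveals a difference between the two modifications that the first
two structures do not show. In Kupershmidt's case, every linear combination of $\tP_1$,
$\tP_2$, $\tP_3$ and $Q$ is Hamiltonian. In Oevel's case, the Hamiltonian combinations form
a quadratic cone. There $\tP_2$ is compatible with $\tP_1$ and with $\tP_3$, but $\tP_1$
and $\tP_3$ are not compatible, although their Miura images are.

We have determined the images of all local Hamiltonian structures of lMKP, but not all the
structures with a given image. Our classification also leaves out nonlocal tensors and
coefficients that are not local functions in the sense of section 2. It would be
interesting to know whether the two-soliton argument gives a similar classification for
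the continuous KP and the two-dimensional Toda hierarchies.

\end{document}
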